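\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Pac}{\mathcal{P}^{\mathrm{ac}}}
\newcommand{\Pc}{\mathcal{P}_{\mathrm{c}}}
\newcommand{\Pcac}{\mathcal{P}^{\mathrm{ac}}_{\mathrm{c}}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\MM}{\mathcal{M}}
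\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\TCD}{\mathrm{TCD}}
\newcommand{\CCD}{\mathrm{CCD}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\supp}{spt}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{The curvature-dimension condition for causally related measures on Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a globally hyperbolic Finsler spacetime with $\Ric_N\ge K$ in timelike directions, we establish the curvature-dimension inequality between any two absolutely continuous probability measures that admit a causal coupling, for every transport exponent $q\in(0,1]$. No separation, chronology or moment assumption is made, so mass may travel along light rays. The inequality holds pointwise along a canonical optimal plan, the only cyclically monotone plan whose geodesics do not collide. On the lightlike part of this plan the dimension parameter improves from $N$ to $N-1$, and the improved inequality characterizes the weighted null energy condition.
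\end{abstract}

\section{Introduction}

McCann \cite{Mc} and Mondino--Suhr \cite{MS} discovered that lower bounds for the timelike Ricci curvature of a spacetime are encoded in the convexity of entropy along optimal transports for the cost $l^q$, where $l$ is the time separation and $q\in(0,1)$. This led to the timelike curvature-dimension conditions of Cavalletti--Mondino \cite{CM} and Braun \cite{Br}. For globally hyperbolic weighted Finsler spacetimes of dimension $n$, Braun--Ohta \cite[Theorems 5.9, 6.1]{BO} proved that $\Ric_N\ge K$ in timelike directions is equivalent to $\TCD_q(K,N)$, where $q\in(0,1)$ and $N\in(-\infty,0]\cup[n,+\infty]$.

Unlike its Riemannian model, this condition does not concern all pairs of measures that can be transported to one another. In \cite{BO} the endpoints are compactly supported and $q$-separated. One can relax this to timelike $q$-dualizability \cite[Remark 5.8]{BO}, which still requires an optimal coupling that moves almost every point in a timelike direction. Such a requirement is not closed under limits, which is why the synthetic theory has weak and strong versions of $\TCD$. To our knowledge, a chronology assumption is also present in all later versions of the inequality, such as those for Orlicz-type costs \cite{OS}, for Lipschitz metrics \cite{BS}, and for $q=1$ \cite{Ak}.

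The usual proof differentiates a Kantorovich potential twice, and it cannot work on the light cone. Indeed, for an absolutely continuous source and disjoint supports, no potential exists once a positive amount of mass moves along lightlike geodesics (Kell--Suhr \cite{KS}, Metsch \cite{Me}). Moreover, the Lipschitz estimate for the transport directions degenerates there to a H\"older estimate \cite{Su}.

The purpose of this paper is to remove the restriction on the pair of measures. Let $q\in(0,1]$, and let $\mu_0,\mu_1$ be any probability measures admitting a causal coupling, with $\mu_0$ absolutely continuous. We prove the following.
\begin{enumerate}[label=(\alph*)]
\item There is exactly one cyclically monotone plan from $\mu_0$ to $\mu_1$ whose geodesics do not collide. It is optimal, it is induced by a map, and its intermediate measures are absolutely continuous (Theorem~\ref{th:plan}).
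\item If $\Ric_N\ge K$ in timelike directions and $\mu_1$ is absolutely continuous too, the sharp curvature-dimension inequality holds pointwise along this plan (Theorem~\ref{th:main}).
\item On the lightlike part of the plan, it holds with $N-1$ in place of $N$. This needs only $\Ric_N\ge0$ in lightlike directions, that is, the weighted null energy condition (Theorem~\ref{th:main}).
\end{enumerate}
The inequalities in (b) and (c) characterize the respective curvature bounds (Theorem~\ref{th:conv}). Some selection of a plan is unavoidable, since other optimal plans may have singular midpoints (Remark~\ref{rm:ex}). Our assumptions on the spacetime are those of \cite{BO}, and the results appear to be new already for Minkowski space.

The closest predecessor of (a) is \cite{KS}. For $q=1$ and under a moment condition, Kell--Suhr solve the Monge problem between causally related measures. For achronal targets they also obtain uniqueness and absolutely continuous interpolants, with geodesics parametrized by a time function (see also \cite{Su}). As for (c), the null energy condition on Lorentzian manifolds was characterized by McCann \cite{Mc-null} through variable timelike bounds, by Ketterer \cite{Ke} through measures of codimension two, and by Cavalletti--Manini--Mondino \cite{CMM} through monotone transport inside a null hypersurface. Our characterization uses the reference measure of the spacetime itself, and no hypersurface is prescribed.

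The core of the proof is a needle decomposition that includes lightlike needles and needs no potential (Theorem~\ref{th:needle}). Its scheme comes from $L^1$-optimal transport \cite{BCav,CM17,Kl}; for timelike needles and related results see \cite{CM,BM,Ak,AM}. Two observations make the lightlike case accessible. First, if the target is pushed into the future by a generic small amount, then every optimal coupling becomes chronological. In the limit this yields a dimension-free inequality on the needles. Second, lightlike needles are conformally invariant, and the dimension-free inequality for all conformal factors implies the sharp Raychaudhuri inequality.

Section~\ref{sc:pre} fixes the geometric setting. In Section~\ref{sc:plans} we construct monotone plans and carry out the approximation. Section~\ref{sc:needle} contains the needle decomposition. The main results and a Brunn--Minkowski inequality are derived in Section~\ref{sc:main}, and the converse implications in Section~\ref{sc:conv}.

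\section{Finsler spacetimes}\label{sc:pre}

\subsection{Preliminaries for Finsler spacetimes}

We use the conventions of \cite{BO}. Let $M$ be a connected, second countable smooth manifold of dimension $n\ge2$. Let $L\colon TM\to\R$ be positively $2$-homogeneous and smooth off the zero section, with fiberwise Hessian $g_v$ of signature $(-,+,\dots,+)$ at each $v\ne0$. We assume throughout that $(M,L)$ is time oriented and globally hyperbolic. The set of future-directed timelike vectors is $\Omega$, and $F:=\sqrt{-2L}$ on $\overline\Omega$. Causal vectors and curves are always future-directed. For $v,w\in\overline\Omega_x\setminus\{0\}$ we have
\begin{equation}\label{eq:CS}
-g_v(v,w)\ge F(v)\,F(w),
\end{equation}
with equality only if $v$ and $w$ are proportional \cite{Min-cone}. By \emph{time reversal} we mean passing to $v\mapsto L(-v)$.

With the summation convention, the geodesic spray and the Ricci curvature are given by
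\begin{gather}
\mathsf S=v^\alpha\partial_{x^\alpha}-2G^\alpha\partial_{v^\alpha},\qquad
2G^\alpha=g^{\alpha\delta}\big(L_{v^\delta x^\beta}v^\beta-L_{x^\delta}\big),\label{eq:spray}\\
\Ric=2\,\partial_{x^\alpha}G^\alpha-\mathsf S(G^\alpha_\alpha)-G^\alpha_\beta G^\beta_\alpha,\qquad G^\alpha_\beta:=\partial_{v^\beta}G^\alpha.\label{eq:ric}
\end{gather}
Geodesics, including lightlike ones, are affinely parametrized, and $\gamma_v$ denotes the maximal geodesic with $\dot\gamma_v(0)=v$.

The time separation $l(x,y)$ is the supremum of $\int F(\dot\gamma)$ over causal curves from $x$ to $y$, with $l(x,x)=0$ and $l(x,y)=-\infty$ if $x\not\le y$. We use the following standard facts, see \cite{Min-spray,Min-Ray,Min-causal,BeS} and \cite[Theorem 3.11]{BO}.
\begin{enumerate}[label=(G\arabic*)]
\item The relation $\le$ is the closed set $\{l\ge0\}$, on which $l$ is finite and continuous. The relation $\ll$ is the open set $\{l>0\}$, on which $l$ is locally Lipschitz. Moreover, $l(x,z)\ge l(x,y)+l(y,z)$.
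\item Any two points $x\le y$ are joined by a maximizing geodesic. Every maximizing causal curve is a geodesic up to reparametrization.
\item $J^+(A)\cap J^-(B)$ is compact for compact $A,B$, and no future inextendible causal curve stays in a compact set. Each point has arbitrarily small causally convex neighborhoods.
\item There is a bounded smooth function $T$ with $\d T>0$ on $\overline\Omega\setminus0$. We fix one.
\end{enumerate}

Let $\GG$ be the set of maximizing causal geodesics $\gamma\colon[0,1]\to M$, constant ones included, with the topology induced by $\gamma\mapsto\dot\gamma(0)$. Put $e_t(\gamma):=\gamma(t)$ and $l(\gamma):=l(\gamma(0),\gamma(1))$. The continuous surjection $(e_0,e_1)\colon\GG\to\{l\ge0\}$ is proper. Indeed, geodesics with endpoints in a compact set stay in a compact set. If their initial velocities were unbounded, or converged to some $v$ with $\gamma_v$ not defined on $[0,1]$, a limit geodesic would violate (G3). In particular $\GG$ is locally compact and $\sigma$-compact. We will use freely that a continuous map on a $\sigma$-compact set has a Borel right inverse on its image.

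\subsection{Weighted Ricci curvature and conformal changes}

Fix a smooth positive measure $\meas$ on $M$. The weight $\psi\colon\overline\Omega\setminus0\to\R$ is defined by $\meas=\e^{-\psi(v)}\sqrt{-\det g_v}\,\d x$ at the base point of $v$. Write $\psi_\gamma:=\psi(\dot\gamma)$. For $\gamma=\gamma_v$ and $N\neq n$, set
\[
\Ric_\infty(v):=\Ric(v)+\psi_\gamma''(0),\qquad
\Ric_N(v):=\Ric_\infty(v)-\frac{\psi_\gamma'(0)^2}{N-n},
\]
as well as $\Ric_n:=\lim_{N\downarrow n}\Ric_N$ and $\Ric_N(0):=0$. The bound $\Ric_N\ge K$ in timelike directions means $\Ric_N\ge KF^2$ on $\Omega$. It extends to $\overline\Omega$ by continuity.

\begin{definition}[Raychaudhuri densities]\label{df:ray}
Let $\gamma\colon I\to M$ be a nonconstant causal geodesic. Put $d:=n-1$ if $\gamma$ is timelike and $d:=n-2$ if it is lightlike. A continuous function $h\colon I\to(0,\infty)$ is a \emph{Raychaudhuri density} along $\gamma$ if $\phi:=\log h+\psi_\gamma$ is locally semi-concave in the interior of $I$ and
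\begin{equation}\label{eq:ray}
\phi''+\frac{(\phi')^2}{d}+\Ric(\dot\gamma)\le0\qquad\text{a.e.}
\end{equation}
For $d=0$ we read $0/0=0$ and $r/0=+\infty$ for $r>0$.
\end{definition}

This notion is invariant under affine reparametrization and under multiplication of $h$ by a positive constant. By semi-concavity, \eqref{eq:ray} also holds distributionally.

\begin{lemma}[Conformal changes]\label{lm:conf}
Let $\omega\in C^\infty(M)$ and $\tilde L:=\e^{2\omega}L$. A lightlike geodesic $\gamma(s)$ of $L$ is a geodesic of $\tilde L$ in a parameter $\tilde s$ with $\d\tilde s=\e^{2\omega}\,\d s$. Moreover, $\tilde\psi=\psi+n\omega$ and
\[
\widetilde{\Ric}(\dot\gamma)=\Ric(\dot\gamma)-(n-2)\big(\omega''-(\omega')^2\big),
\]
where dots and primes denote derivatives in $s$ along $\gamma$.
\end{lemma}

\begin{proof}
The formula for $\tilde\psi$ is immediate. Put $P:=\d\omega(v)$ and $\omega^\alpha:=g^{\alpha\beta}\partial_{x^\beta}\omega$. By \eqref{eq:spray}, $\tilde G^\alpha=\hat G^\alpha+Pv^\alpha$ with $\hat G^\alpha:=G^\alpha-L\omega^\alpha$, which gives the first claim. Along $\{L=0\}$, the spray $\hat{\mathsf S}$ of $\hat G$ agrees with $\mathsf S$ and is tangent to $\{L=0\}$. There we have $\hat G^\alpha_\beta=G^\alpha_\beta-\omega^\alpha L_{v^\beta}$ and $\omega^\alpha L_{v^\alpha}=P$. Hence \eqref{eq:ric} and the identity $L_{x^\alpha}=G^\beta_\alpha L_{v^\beta}$ yield
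\[
\widehat{\Ric}=\Ric-2\omega^\alpha L_{x^\alpha}+\mathsf SP+2\omega^\alpha G^\beta_\alpha L_{v^\beta}-P^2=\Ric+\mathsf SP-P^2 .
\]
Again by \eqref{eq:ric}, the projective change from $\hat G$ to $\tilde G$ adds $(n-1)(P^2-\hat{\mathsf S}P)$. Finally, $P=\omega'$ and $\mathsf SP=\omega''$ along $\dot\gamma$.
\end{proof}

\section{Monotone plans of causal geodesics}\label{sc:plans}

Let $\Prob(M)$ be the set of Borel probability measures on $M$. A subscript $\mathrm c$ indicates compact support, and a superscript $\mathrm{ac}$ absolute continuity with respect to $\meas$. Fix $q\in(0,1]$ and put $c:=l^q$, with $c=-\infty$ where $l=-\infty$. A coupling is \emph{causal} if it is concentrated on $\{l\ge0\}$, and $\mu_0,\mu_1\in\Prob(M)$ are \emph{causally related} if they have a causal coupling. In that case
\[
\ell_q(\mu_0,\mu_1)^q:=\sup_\pi\int c\,\d\pi\in[0,+\infty],
\]
where $\pi$ runs over their causal couplings. Maximizers are called \emph{optimal}.

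A set $E\subset\{l\ge0\}$ is \emph{$c$-cyclically monotone} if
\begin{equation}\label{eq:cm}
\sum_{i=1}^kc(x_i,y_{i+1})\le\sum_{i=1}^kc(x_i,y_i),\qquad y_{k+1}:=y_1,
\end{equation}
for all $(x_1,y_1),\dots,(x_k,y_k)\in E$. The same then holds for arbitrary permutations. For $E\subset\{l=0\}$ the property does not depend on $q$. A coupling is $c$-cyclically monotone if it is concentrated on such a set, which we may take $\sigma$-compact. Causally related measures in $\Pc(M)$ have an optimal coupling \cite[Lemma 4.1]{BO}, and each of their optimal couplings is $c$-cyclically monotone \cite[Theorem 1]{BGMS}.

A \emph{plan} is a Borel probability measure $\bpi$ on $\GG$, and we write $\mu_t:=(e_t)_\sharp\bpi$. The above terms are applied to plans and to subsets of $\GG$ through $(e_0,e_1)$. A plan is \emph{induced by a map} if $e_0$ is injective on a Borel set of full measure. Along an optimal plan of finite cost, the reverse triangle inequality for $\ell_q$ gives $\ell_q(\mu_s,\mu_t)=(t-s)\,\ell_q(\mu_0,\mu_1)$ for $s<t$.

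\begin{definition}[Monotone plans]
A plan is \emph{$q$-monotone} if it is concentrated on a $c$-cyclically monotone Borel set $\Gamma\subset\GG$ without collisions, meaning that $e_t$ is injective on $\Gamma$ for every $t\in(0,1)$.
\end{definition}

\subsection{Existence of monotone plans}

\begin{lemma}[Collisions]\label{lm:coll}
Let $\gamma\ne\eta$ belong to a $c$-cyclically monotone subset of $\GG$, and let $\gamma(t)=\eta(t)$ for some $t\in(0,1)$. Up to exchanging them, $\gamma$ is nonconstant and $\eta(r)=\gamma(t+\lambda(r-t))$ for some $\lambda\in[0,1)$. Moreover,
\[
c(\gamma(0),\eta(1))+c(\eta(0),\gamma(1))=l(\gamma)^q+l(\eta)^q,
\]
and $l(\gamma)=l(\eta)=0$ if $q<1$.
\end{lemma}

\begin{proof}
We have
\[
c(\gamma(0),\eta(1))\ge\big(t\,l(\gamma)+(1-t)\,l(\eta)\big)^q\ge t\,l(\gamma)^q+(1-t)\,l(\eta)^q,
\]
and likewise with $\gamma$ and $\eta$ exchanged. By \eqref{eq:cm} all these are equalities. Thus the concatenation of $\gamma|_{[0,t]}$ and $\eta|_{[t,1]}$ is maximizing. By (G2), one of the distinct vectors $\dot\gamma(t),\dot\eta(t)$ is $\lambda$ times the other, with $\lambda\in[0,1)$. If $q<1$, strict concavity gives $l(\gamma)=l(\eta)$, so both lengths vanish.
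\end{proof}

Since $c$ jumps to $-\infty$ across the light cone, \eqref{eq:cm} does not pass to limits directly. Absolute continuity of one marginal repairs this.

\begin{lemma}[Closedness of cyclical monotonicity]\label{lm:closed}
If $\pi$ is a weak limit of $c$-cyclically monotone couplings and has absolutely continuous first marginal, then $\pi$ is $c$-cyclically monotone.
\end{lemma}

\begin{proof}
By (G1), $S:=\supp\pi$ lies in $\{l\ge0\}$, and \eqref{eq:cm} holds for points of $S$ provided $x_i\ll y_{i+1}$ for all $i$. For each $O$ in a countable base of $M\times M$, almost every point of the first projection of $S\cap O$ is a Lebesgue density point of that projection. Also, $I^-(x)$ has positive lower density at $x$. Hence there is a Borel set $E\subset S$ of full measure such that every $(x,y)\in E$ is a limit of points $(x',y')\in S$ with $x'\ll x$.

Suppose that \eqref{eq:cm} fails for a cycle in $E$. Then $x_i\le y_{i+1}$ for all $i$, and one of these relations is chronological, say $x_k\ll y_1$. Replace $(x_1,y_1)$ by a nearby $(x_1',y_1')\in S$ with $x_1'\ll x_1$ and $x_k\ll y_1'$. Then $x_1'\ll y_2$, so we can treat $(x_2,y_2)$ in the same way, and so on. After $k-1$ steps all links are chronological. For small enough displacements \eqref{eq:cm} still fails, because $c$ is continuous on $\{l\ge0\}$. This is a contradiction.
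\end{proof}

Collisions are now removed by a secondary variational problem, as in \cite{AP}.

\begin{proposition}[Existence]\label{pr:exist}
If $\mu_0\in\Pac(M)$ and $\mu_1\in\Prob(M)$ are causally related, then there is a $q$-monotone plan from $\mu_0$ to $\mu_1$.
\end{proposition}

\begin{proof}
The set $\mathcal C$ of $c$-cyclically monotone couplings of $\mu_0$ and $\mu_1$ is weakly compact by Lemma~\ref{lm:closed}. To see that it is nonempty, restrict a causal coupling to a compact exhaustion, normalize, couple the resulting marginals optimally, and apply the lemma to a subsequential limit.

Let $\pi$ maximize $\int T(x)\,T(y)\,\d\pi$ in $\mathcal C$, and let $E$ be a $\sigma$-compact $c$-cyclically monotone set carrying $\pi$. Call $(x,y),(x',y')\in E$ \emph{exchangeable} if $c(x,y')+c(x',y)=c(x,y)+c(x',y')$. The set $E^*\supset E$ of all pairs $(x,y')$ arising in this way is $\sigma$-compact. It is also $c$-cyclically monotone, since for $k$ exchangeable couples we have
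\begin{align*}
\sum_i\big(c(x_i,y'_{i+1})+c(x'_i,y_i)\big)&\le\sum_i\big(c(x_i,y_i)+c(x_i',y_i')\big)\\
&=\sum_i\big(c(x_i,y'_i)+c(x'_i,y_i)\big).
\end{align*}
Let $B\subset E\times E$ consist of the exchangeable couples with $T(x)<T(x')$ and $T(y')<T(y)$. By a theorem of Kellerer \cite[Proposition 2.1]{BGMS}, either the Borel set $B$ carries a nonzero measure $\kappa$ both of whose marginals are at most $\pi$, or $B$ is disjoint from $E'\times E'$ for some Borel set $E'\subset E$ of full measure. In the first case
\[
\pi+\frac12\int\big(\delta_{(x,y')}+\delta_{(x',y)}-\delta_{(x,y)}-\delta_{(x',y')}\big)\,\d\kappa
\]
is concentrated on $E^*$ and so lies in $\mathcal C$. This contradicts maximality, as $(T(x')-T(x))(T(y)-T(y'))>0$ on $B$. Hence the second case occurs. By Lemma~\ref{lm:coll} there are no collisions in $(e_0,e_1)^{-1}(E')$, and any lift of $\pi$ to $\GG$ is $q$-monotone.
\end{proof}

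\subsection{Substitutes for Kantorovich duality}

The chains in the next two proofs go back to Rockafellar. For their use with infinite costs see \cite{BCar,BGMS,KS}.

\begin{lemma}[Rough optical functions]\label{lm:chi}
Let $E\subset\{l=0\}$ be $\sigma$-compact and $c$-cyclically monotone. There is a Borel function $\chi\colon M\to[0,1]$ such that $\chi(x)\le\chi(y)$ if $x\le y$, $\chi(x)<\chi(y)$ if $x\ll y$, and $\chi(x)=\chi(y)$ if $(x,y)\in E$.

The set $E_\chi:=\{(x,y)\mid x\le y,\ \chi(x)=\chi(y)\}$ lies in $\{l=0\}$ and is $c$-cyclically monotone. If $\int\chi\,\d\mu_0=\int\chi\,\d\mu_1$, it carries every causal coupling of $\mu_0$ and $\mu_1$.
\end{lemma}

\begin{proof}
For $p\in M$, let $A_p$ consist of $J^+(p)$ and of all $z$ for which there are $(x_1,y_1),\dots,(x_k,y_k)\in E$ with $p\le y_1$, $x_1\le y_2$, \dots, $x_k\le z$. This set is $\sigma$-compact, and $J^+(A_p)=A_p$. For $(x,y)\in E$ we have $x\in A_p$ if and only if $y\in A_p$. Furthermore $A_p\cap I^-(p)=\emptyset$, since $z\ll p$ would give $x_k\ll y_1$, contrary to \eqref{eq:cm}. Put $\chi:=\sum_{j\ge1}2^{-j}\,1_{A_{p_j}}$ for a dense sequence $(p_j)$. If $x\ll y$, then $x\ll p_j\ll y$ for some $j$, whence $\chi(x)<\chi(y)$. The other assertions follow at once from the monotonicity of $\chi$.
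\end{proof}

\begin{proposition}[Comparison of couplings]\label{pr:comp}
Let $\pi,\pi'$ be causal couplings of $\mu_0,\mu_1\in\Prob(M)$, and let $\pi$ be $c$-cyclically monotone.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item We have $\int c\,\d\pi'\le\int c\,\d\pi$. Thus $\pi$ is optimal.
\item If $\pi'$ is also $c$-cyclically monotone, then $M$ has a countable Borel partition such that, for each of its members $X$, the restrictions of $\pi$ and $\pi'$ to $X\times M$ have the same marginals and are concentrated on a common $c$-cyclically monotone set.
\end{enumerate}
\end{proposition}

\begin{proof}
By gluing, take a random triple $(x,y,x')$ such that $(x,y)$ has law $\pi$ and $(x',y)$ has law $\pi'$. Call $X\subset M$ \emph{invariant} if $1_X(x)=1_X(x')$ almost surely. In this case the restrictions to $X\times M$ have the same marginals.

Let $E$ be a $\sigma$-compact $c$-cyclically monotone set carrying $\pi$. Cover $E\cap\{l>0\}$ by countably many rectangles $U\times V\subset\{l>0\}$ meeting $E$. For each of them pick $(x_0,y_0)\in E\cap(U\times V)$ and define a Borel function $u\colon M\to[-\infty,+\infty]$ by
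\[
u(z):=\sup\sum_{i=0}^k\big(c(x_{i+1},y_i)-c(x_i,y_i)\big),\qquad x_{k+1}:=z,
\]
the supremum running over $k\ge0$ and $(x_1,y_1),\dots,(x_k,y_k)\in E$. Then $u(x_0)=0$ and
\begin{equation}\label{eq:pot}
u(z)\ge u(x)+c(z,y)-c(x,y)\qquad\text{for }(x,y)\in E,\ z\le y.
\end{equation}
Consequently $u(x)$ is finite if $(x,y)\in E\cap(U\times V)$. Since $x$ and $x'$ have the same law, \eqref{eq:pot} with $z=x'$ shows that $\{u>-\infty\}$ and $\{u=+\infty\}$ are invariant. We thus obtain a partition of $M$ into invariant sets $X_0,X_1,\dots$ such that $l=0$ on $E\cap(X_0\times M)$, while on each $X_i$ with $i\ge1$ one of the functions $u$ is finite.

(i) We may assume $\int c\,\d\pi<\infty$. Over $X_0$ both costs vanish by Lemma~\ref{lm:chi}. Over $X_i$ we have $\Delta:=u(x')-u(x)\ge c(x',y)-c(x,y)$, so $\Delta^-$ is integrable. As in \cite{ST}, truncate $u$ at the levels $\pm k$. The resulting differences $\Delta_k$ have integral zero over $\{x\in X_i\}$, and $\Delta_k^\pm\uparrow\Delta^\pm$. So $\Delta$ has integral zero there, and (i) follows.

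(ii) Intersect this partition with the one obtained from $\pi'$. If one of the couplings has $l=0$ over a member $X$, use Lemma~\ref{lm:chi}. Otherwise we have functions $u$ for $\pi$ and $u'$ for $\pi'$ that are finite on $X$, and almost surely on $\{x\in X\}$,
\[
u(x')-u(x)\ge c(x',y)-c(x,y)\ge u'(x')-u'(x).
\]
As $(u-u')(x)$ and $(u-u')(x')$ have the same law on this event, equality holds throughout. Hence both restrictions are concentrated on the set of pairs $x\le y$ with $u(x)\in\R$ that satisfy the inequality in \eqref{eq:pot} for all $z\le y$. This set is $c$-cyclically monotone.
\end{proof}

\subsection{Jacobians along timelike plans}

\begin{definition}[Regular plans]\label{df:reg}
Let $\bpi$ be a plan with $\mu_0\ll\meas$. Put $I:=[0,1]$ if $\mu_1\ll\meas$, and $I:=[0,1)$ otherwise. We call $\bpi$ \emph{regular} if $\mu_t=\rho_t\,\meas$ for all $t\in I$ and there is a measurable family of functions $j_\gamma\colon I\to(0,\infty)$ with the following properties. For each $t\in I$,
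\[
\rho_0(\gamma(0))=\rho_t(\gamma(t))\,j_\gamma(t)\qquad\text{for $\bpi$-a.e.\ }\gamma.
\]
For a.e.\ constant $\gamma$ we have $j_\gamma\equiv1$. For a.e.\ nonconstant $\gamma$ we have $j_\gamma=a\,h$, where $a$ is positive, continuous and concave, and $h$ is a Raychaudhuri density along $\gamma$.
\end{definition}

\begin{remark}[Gluing]\label{rm:glue}
Suppose that each $e_t$, $t\in I$, is injective on a Borel set of full measure. Then the restrictions of $\bpi$ to the members of a countable Borel partition of $\GG$ have mutually singular marginals at each time $t\in I$. Hence $\bpi$ is regular if all their normalizations are.
\end{remark}

\begin{proposition}[Timelike plans]\label{pr:time}
Let $q<1$, and let $\bpi$ be a $c$-cyclically monotone plan with $\mu_0\ll\meas$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $l(\gamma)>0$ for a.e.\ $\gamma$, then $\bpi$ is regular and induced by a map. If moreover $l(\gamma)$ is a.e.\ constant, one can take $a\equiv1$.
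\item In general, the restrictions of $\bpi$ to $\{l>0\}$ and to $\{l=0\}$ have mutually singular initial marginals.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This is essentially contained in \cite{BO}. Assume first that $\supp\mu_0\times\supp\mu_1$ is a compact subset of $\{l>0\}$. As $\bpi$ is optimal, \cite[Lemmas 4.10, 4.16, Theorem 4.17, Proposition 4.19, Corollary 4.20]{BO} give the following. The plan is the image of $\mu_0$ under $x\mapsto\gamma=\gamma_{V(x)}$, where $F(V)^{q-2}g_V(V,\cdot)=\d u$ for a semi-convex function $u$, and $u-q^{-1}c(\cdot,\gamma(1))$ has a local minimum at $x$. Moreover, $\mu_t=\rho_t\,\meas$ for $t\in I$, and the identity in Definition~\ref{df:reg} holds with
\[
j_\gamma(t)=\e^{\psi_\gamma(0)-\psi_\gamma(t)}\,|\det J(t)|.
\]
Here $J(t)$ is the derivative of $x\mapsto\gamma_{V(x)}(t)$, written in a parallel $g_{\dot\gamma}$-orthonormal frame whose first vector is tangent to $\gamma$. By Steps 2 and 3 of the proof of \cite[Theorem 5.9]{BO},
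\[
J''+RJ=0,\qquad J(0)=\mathrm{Id},\qquad J'(0)=Q^2H,
\]
where $Q=\mathrm{diag}((1-q)^{-1/2},1,\dots,1)$, $H$ is symmetric, and $R$ is symmetric with vanishing first row and with trace $\Ric(\dot\gamma)$.

The curve $\gamma$ minimizes $u(\sigma(0))-q^{-1}\int_0^1F(\dot\sigma)^q\,\d t$ among nearby curves $\sigma$ ending at $\gamma(1)$, and $-F^q$ has positive definite fiberwise Hessian on $\Omega$. So Jacobi's necessary condition gives $\det J>0$ on $[0,1)$ whenever $u$ is twice differentiable at $x$. If $1\in I$, then also $\det J(1)\ne0$ a.e.\ by the Jacobian identity.

The matrix $U:=Q^{-1}J'J^{-1}Q$ solves $U'+U^2+R=0$ with $U(0)=QHQ$, so it is symmetric. Put $a(t):=\exp\int_0^tU_{11}$ and $\phi:=\log(\det J/a)$. Then $\phi'=\sum_{i\ge2}U_{ii}$ and
\[
\frac{a''}a=-\sum_{i\ge2}U_{1i}^2\le0,\qquad
\phi''+\Ric(\dot\gamma)=-\sum_{i\ge2}\sum_{\alpha\ge1}U_{i\alpha}^2\le-\frac{(\phi')^2}{n-1}.
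\]
This proves regularity. If $F(V)$ is $\mu_0$-a.e.\ constant, differentiating it at density points shows that the first row of $U(0)$ vanishes. By the Riccati equation it vanishes for all $t$, so $a\equiv1$.

In general, choose countably many compact rectangles in $\{l>0\}$ such that any two points $(x,y),(x,y')\in\{l>0\}$ lie in a common one. Applying the above to the restrictions of $\bpi$, we see that $e_0$ is injective on a set of full measure. The same holds for $e_1$ if $\mu_1\ll\meas$, by time reversal, and for the other $e_t$ by Lemma~\ref{lm:coll}. Remark~\ref{rm:glue} concludes the argument.

(ii) Let $\Gamma$ be a $c$-cyclically monotone set carrying $\bpi$. If the claim fails, there are a compact set $C\subset\Gamma$ of timelike geodesics and $\eta\in\Gamma$ with $l(\eta)=0$ such that $x:=\eta(0)$ is a density point of $e_0(C)$. Working in a chart, we find $\varepsilon>0$ and members of $C$ with endpoints $(x_k,y_k)$ such that $x_k\to x$ and $l(x_k,x)\ge\varepsilon|x_k-x|>0$. By (G1),
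\[
c(x_k,\eta(1))+c(x,y_k)\ge\varepsilon^q|x_k-x|^q+c(x_k,y_k)-O(|x_k-x|).
\]
For large $k$ this contradicts \eqref{eq:cm}.
\end{proof}

\subsection{Approximation by timelike plans}

Let $\Ent_\meas(\rho\,\meas):=\int\rho\log\rho\,\d\meas$, and define a continuous function on $\GG$ by
\[
\mathcal R_t(\gamma):=\int_0^1\big(\min\{r,t\}-rt\big)\,\Ric_\infty(\dot\gamma(r))\,\d r.
\]
Marginals were displaced along a timelike flow in \cite{KS} in order to obtain dual solutions. Here we combine such a displacement with Lebesgue's theorem on monotone functions.

\begin{proposition}[A dimension-free inequality]\label{pr:weak}
Let $\mu_0,\mu_1\in\Pc(M)$ be causally related, and let $\mu_0$ have bounded density. Then there is a plan $\bpi$ from $\mu_0$ to $\mu_1$ with $\mu_t\ll\meas$ for all $t<1$. If $\mu_1$ has bounded density too, this plan satisfies
\begin{equation}\label{eq:weak}
\Ent_\meas(\mu_t)\le(1-t)\,\Ent_\meas(\mu_0)+t\,\Ent_\meas(\mu_1)-\int\mathcal R_t\,\d\bpi.
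\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi_\varepsilon$ be the flow of a compactly supported vector field which is timelike with $F=1$ near $\supp\mu_1$. For small $\varepsilon\ge0$ put $\mu_1^\varepsilon:=(\Phi_\varepsilon)_\sharp\mu_1$. Let $\bpi^\varepsilon$ be an optimal plan from $\mu_0$ to $\mu_1^\varepsilon$ for the exponent $1/2$, and let $C(\varepsilon)<\infty$ be its cost. Since $l(x,\Phi_\delta(y))\ge l(x,y)+\delta$ for $y\in\supp\mu_1^\varepsilon$ and small $\delta>0$,
\[
C(\varepsilon+\delta)\ge C(\varepsilon)+\sqrt\delta\;\bpi^\varepsilon[\{l=0\}].
\]
Thus $C$ is nondecreasing, and $\bpi^\varepsilon[\{l=0\}]=0$ at each point of differentiability of $C$. Let $\varepsilon\downarrow0$ through such points. Then the plans $\bpi^\varepsilon$ are regular by Proposition~\ref{pr:time}. They are supported in a fixed compact subset of $\GG$, so a subsequence converges weakly to a plan $\bpi$ from $\mu_0$ to $\mu_1$.

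For nonconstant $\gamma$ in this compact set, $\psi_\gamma$ and $\Ric(\dot\gamma)$ are uniformly bounded. By \eqref{eq:ray}, the positive function $f:=\e^{\phi/(n-1)}$ obeys $f''\le\Lambda^2f$ on $(0,1)$ with a uniform $\Lambda>0$. Hence $f(t)\ge f(0)\sinh(\Lambda(1-t))/\sinh\Lambda$. Also $a(t)\ge(1-t)\,a(0)$. Therefore $(e_t)_\sharp\bpi^\varepsilon\le C_t\,\meas$ for $t<1$, with $C_t$ independent of $\varepsilon$, and the same bound holds for $\mu_t$.

Finally, $(\log j_\gamma)''\le-\Ric_\infty(\dot\gamma)$. If $\mu_1$ has bounded density, this integrates to \eqref{eq:weak} for $\bpi^\varepsilon$. By a change of variables, $\Ent_\meas(\mu_1^\varepsilon)\to\Ent_\meas(\mu_1)$. Lower semi-continuity of the entropy on a compact set gives \eqref{eq:weak} for $\bpi$.
\end{proof}

\section{Behavior of the reference measure along rays}\label{sc:needle}

In this section $\Gamma\subset\GG$ is $\sigma$-compact and $l$-cyclically monotone, that is, $q=1$.

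\subsection{Transport rays}

Let $\hat\Gamma$ be the set of nonconstant $\gamma\in\GG$ that can be cut into finitely many pieces, each of which is a reparametrized subsegment of a member of $\Gamma$. It is $\sigma$-compact.

\begin{lemma}[Concatenation]\label{lm:conc}
The set $\hat\Gamma$ is $l$-cyclically monotone. If $\gamma,\eta\in\hat\Gamma$ and $\gamma(1)=\eta(0)$, their concatenation belongs to $\hat\Gamma$ after reparametrization.
\end{lemma}

\begin{proof}
If $(x_i',y_i')$ bounds a subsegment of a maximizing geodesic from $x_i$ to $y_i$, then $l(x_i,y_j)\ge l(x_i,x_i')+l(x_i',y_j')+l(y_j',y_j)$, with equality for $i=j$. So adding subsegments preserves \eqref{eq:cm}. If $(x,z)$ and $(z,y)$ lie in an $l$-cyclically monotone set, then \eqref{eq:cm} forces $l(x,y)=l(x,z)+l(z,y)$. We may add $(x,y)$ to the set, because in any cycle it can be replaced by these two pairs, with the two copies of $z$ matched to each other. Both claims follow, the second by (G2).
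\end{proof}

Let $\TT:=\{\gamma(t)\mid\gamma\in\hat\Gamma,\ 0<t<1\}$. By Lemma~\ref{lm:conc}, all members of $\hat\Gamma$ containing a given $z\in\TT$ are tangent to one another at $z$. The \emph{ray} through $z$ is the union of all sets $\gamma((0,1))$, $\gamma\in\hat\Gamma$, that contain $z$. The rays partition $\TT$. Each is an open arc of a geodesic, and its compact nontrivial subarcs lie in $\hat\Gamma$. An endpoint of $\gamma\in\hat\Gamma$ either lies on the ray containing $\gamma((0,1))$, or is an end of that ray and lies outside $\TT$.

Enumerate the rationals as $b_1,b_2,\dots$. For each ray take the first $k$ such that it meets $\{T=b_k\}$, and let $v$ be its tangent there. We normalize $F(v)=1$ if $v$ is timelike and $\d T(v)=1$ if $v$ is lightlike. Let $\VV$ be the set of these vectors, and write the ray as $\gamma_v(I_v)$ with an open interval $I_v$. As $\hat\Gamma$ is $\sigma$-compact, $\VV$ and $\{(v,s)\mid v\in\VV,\ s\in I_v\}$ are Borel. We identify the latter with $\TT$ through the continuous bijection $(v,s)\mapsto\gamma_v(s)$, which is a Borel isomorphism.

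Let $\qq$ be the image in $\VV$ of a finite measure equivalent to $\meas|_\TT$. The disintegration theorem gives $\meas|_\TT=\int\meas_v\,\d\qq(v)$, with nonzero Radon measures $\meas_v$ on $I_v$.

\subsection{Causal needle decomposition}

\begin{theorem}[Needle decomposition]\label{th:needle}
The endpoints of members of $\hat\Gamma$ that lie outside $\TT$ form an $\meas$-negligible set. For $\qq$-a.e.\ $v$ we have $\meas_v=h_v\,\d s$, where $h_v$ is a Raychaudhuri density along $\gamma_v$ on the whole of $I_v$.
\end{theorem}

\begin{proof}
By time reversal, it suffices to treat initial points in the first claim. Timelike rays are handled in Step 1 and lightlike rays in Steps 2 to 5.

\setcounter{step}{0}
\begin{step}
For rational $\lambda>0$, the set $\Gamma_\lambda:=\{\gamma\in\hat\Gamma\mid l(\gamma)=\lambda\}$ is $l^{1/2}$-cyclically monotone by Jensen's inequality. So Proposition~\ref{pr:time}(i) applies, with $a\equiv1$, to every plan on $\Gamma_\lambda$ with $\mu_0\ll\meas$. Suppose that such a plan started outside $\TT$. Then the disjoint sets $\{(v,s)\mid s=\inf I_v+t\lambda\}$, $t\in(0,1)$, would all have positive measure, which is impossible. Hence $\meas[e_0(\Gamma_\lambda)\setminus\TT]=0$ for all $\lambda$.

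Put $\Theta_r(v,s):=(v,s+r)$ for timelike $v$ and $s,s+r\in I_v$, and let $E_\lambda$ be the domain of $\Theta_\lambda$. Apply the proposition to the plan that translates by $\lambda$ a probability measure equivalent to $\meas|_{E_\lambda}$. Varying $\lambda$ and reversing time, we first see that all $\Theta_r$, $r\in\R$, preserve negligible sets. The Jacobian identity then reads
\[
(\Theta_r)_\sharp\big(j_{v,s}(r)\,\meas|_{E_\lambda}\big)=\meas|_{\Theta_r(E_\lambda)},\qquad0<r<\lambda,
\]
where $j_{v,s}$ is a Raychaudhuri density along $r\mapsto\gamma_v(s+r)$. Integrating in $r$ and putting $s'=s+r$, we obtain for $\qq$-a.e.\ timelike $v$
\[
j_{v,s}(s'-s)\,\d\meas_v(s)\,\d s'=\d s\,\d\meas_v(s')\quad\text{on }\{s<s'<s+\lambda,\ (v,s)\in E_\lambda\}.
\]
Since $\lambda$ is arbitrary, $\meas_v$ has a density $h_v$, and $h_v(s')=h_v(s)\,j_{v,s}(s'-s)$ for almost all such $(s,s')$. So near each point of $I_v$, $h_v$ agrees a.e.\ either with $0$ or with a Raychaudhuri density. As $I_v$ is connected and $\meas_v\ne0$, the second alternative holds everywhere.
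\end{step}

\begin{step}
Let $\chi$ be given by Lemma~\ref{lm:chi} for the lightlike members of $\hat\Gamma$. It is constant on each of them. We will use the following observation.
\begin{itemize}
\item[$(*)$] If $\eta\in\GG$ is nonconstant, $\chi(\eta(0))=\chi(\eta(1))$, and an endpoint of $\eta$ lies on a lightlike ray, then $\eta$ is tangent to the ray there.
\end{itemize}
Indeed, prolong $\eta$ by a piece of the ray. Then $\chi$ is constant on the resulting causal curve, so its endpoints have $l=0$, and (G2) applies.

Suppose that the initial points outside $\TT$ of lightlike members of $\hat\Gamma$ are not negligible. Then there are $b\in\mathbb Q$ and a compact set $C\subset\hat\Gamma$ of lightlike geodesics ending in $\TT\cap\{T=b\}$ such that $A:=e_0(C)\setminus\TT$ has positive measure. Take a plan on $C$ whose initial marginal $\mu_0$ is the normalization of $\meas|_A$, and let $\mu_1$ be its final marginal. For $\mu_1$-a.e.\ $y$ the ray through $y$ has a past endpoint $p(y)$, and $p_\sharp\mu_1=\mu_0$.

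Now consider the plan from $\mu_0$ to $\mu_1$ given by Proposition~\ref{pr:weak}. By Lemma~\ref{lm:chi} and $(*)$, almost every geodesic $\eta$ of this plan is tangent to the ray through $\eta(1)$. It starts outside $\TT$, so it passes through $p(\eta(1))$. Hence $T(\eta(0))\le T(p(\eta(1)))$. Both sides have the same integral, so $\eta(0)=p(\eta(1))$ a.e. The absolutely continuous measure $\mu_t$ is therefore concentrated on the points that divide the part of their ray below $\{T=b\}$ in the ratio $t:(1-t)$. These sets are disjoint for distinct $t\in(0,1)$, a contradiction. This completes the proof of the first claim.
\end{step}

\begin{step}
From now on we fix $k$ and consider only the set $\VV_k$ of lightlike $v\in\VV$ based on $\{T=b_k\}$.
\begin{itemize}
\item[$(**)$] If $\mu_0,\mu_1$ are concentrated on the rays of $\VV_k$ and have the same image in $\VV_k$, then every plan from $\mu_0$ to $\mu_1$ is concentrated on segments of these rays.
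\end{itemize}
Indeed, $\int\chi\,\d\mu_0=\int\chi\,\d\mu_1$. By Lemma~\ref{lm:chi} and $(*)$, for a.e.\ $\eta$ the rays through $\eta(0)$ and $\eta(1)$ lie on one maximal geodesic. That geodesic meets $\{T=b_k\}$ only once, so the two rays coincide.

For $r\in\mathbb Q$ and $t\in(0,1)$ put $C_{r,t}(v,s):=(v,(1-t)s+tr)$, where $r,s\in I_v$ and $s\ne r$. For Borel subsets $E$ of its domain we claim that
\begin{equation}\label{eq:spread}
\meas[E]>0\quad\Longrightarrow\quad\meas[C_{r,t}(E)]>0.
\end{equation}
We may assume that $E$ is compact in the variables $(v,s)$ and, by time reversal, that $s<r$ on $E$. Let $\mu_0$ be the normalization of $\meas|_E$ and $\mu_1$ its image under $(v,s)\mapsto(v,r)$. By $(**)$ only one plan joins them, so Proposition~\ref{pr:weak} gives $(C_{r,t})_\sharp\mu_0\ll\meas$. This proves \eqref{eq:spread}.

Suppose that all sections $\{s\mid(v,s)\in E\}$ are Lebesgue negligible. Then each point of $\TT$ lies in $C_{r,t}(E)$ only for a negligible set of $t$. By Fubini's theorem $\meas[C_{r,t}(E)]=0$ for a.e.\ $t$, whence $\meas[E]=0$. Thus $\meas_v=h_v\,\d s$ for a.e.\ $v\in\VV_k$.

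Next, let $I$ be an open interval with rational endpoints, let $r\in I\cap\mathbb Q$, and let $Z$ be the set of $v\in\VV_k$ with $I\subset I_v$ and $\meas_v[I]=0$. By \eqref{eq:spread}, the sets $C_{r,t}^{-1}(Z\times I)$ are negligible. As $t\uparrow1$ they exhaust the rays of $Z$ up to one point on each, so $\qq[Z]=0$. Hence a.e.\ $\meas_v$ has full support in $I_v$.
\end{step}

\begin{step}
Let $I_0,I_1$ be nontrivial compact intervals with rational endpoints and $\max I_0<\min I_1$. Let $t\in(0,1)$ be rational and put $I_t:=(1-t)I_0+tI_1$. Consider any compact set $Z\subset\VV_k$ with $\qq[Z]>0$ on which $I_0\cup I_1\subset I_v$ and $|\log\meas_v[I_i]|$ is bounded for $i=0,t,1$. The probability measures
\[
\nu_i:=\frac{1}{\qq[Z]\,\meas_v[I_i]}\,\meas|_{Z\times I_i},\qquad i=0,t,1,
\]
have compact support, bounded density, and the same image in $\VV_k$. Apply Proposition~\ref{pr:weak} to the causally related pair $\nu_0,\nu_1$. By $(**)$, the intermediate measure $\mu_t$ is concentrated on $Z\times I_t$ and has the same image in $\VV_k$ as $\nu_t$. On $Z\times I_t$ the density of $\nu_t$ depends only on $v$. So $\Ent_\meas(\mu_t)-\Ent_\meas(\nu_t)$ is the entropy of $\mu_t$ relative to $\nu_t$, which is nonnegative. Since $Z$ is arbitrary, \eqref{eq:weak} yields
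\[
\log\meas_v[I_t]\ge(1-t)\log\meas_v[I_0]+t\log\meas_v[I_1]+\min_{s_i\in I_i}\mathcal R_t\big(\gamma_v|_{[s_0,s_1]}\big)
\]
for a.e.\ $v$ with $I_0\cup I_1\subset I_v$, where the segment is reparametrized on $[0,1]$.

By continuity, for a.e.\ $v$ this holds for all real parameters. Shrink intervals of equal length to points $s_0<s_1$ such that $s_0$, $s_1$ and $s_t:=(1-t)s_0+ts_1$ are Lebesgue points of $h_v$. We get
\[
h_v(s_t)\ge h_v(s_0)^{1-t}\,h_v(s_1)^t\exp\mathcal R_t\big(\gamma_v|_{[s_0,s_1]}\big).
\]
As $\meas_v$ has full support, $h_v$ is therefore positive at every Lebesgue point. If $P''=\Ric_\infty(\dot\gamma_v)$, the inequality says that $\log h_v+P$ is concave on the set of Lebesgue points. After modifying $h_v$ on a negligible set, $\phi:=\log h_v+\psi_{\gamma_v}$ is thus locally semi-concave on $I_v$, and
\begin{equation}\label{eq:free}
\phi''+\Ric(\dot\gamma_v)\le0\qquad\text{a.e.}
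\end{equation}
\end{step}

\begin{step}
The structure $\tilde L=\e^{2\omega}L$ has the same relations $\le$ and $\ll$ as $L$. So it is globally hyperbolic, and the lightlike members of $\hat\Gamma$, suitably reparametrized, form a $\sigma$-compact cyclically monotone set for it. The lightlike rays and the conditional measures of $\meas$ on them are unchanged. Hence \eqref{eq:free} holds for $\tilde L$ as well.

By Lemma~\ref{lm:conf}, the density with respect to $\d\tilde s$ is $\e^{-2\omega}h_v$, so $\tilde\phi=\phi+(n-2)\,\omega$. Written in the parameter $s$, \eqref{eq:free} for $\tilde L$ is $\tilde\phi''-2\omega'\tilde\phi'+\widetilde{\Ric}(\dot\gamma_v)\le0$, that is,
\[
\phi''+\Ric(\dot\gamma_v)-2\,\omega'\phi'-(n-2)\,(\omega')^2\le0\qquad\text{a.e.}
\]
Let $\omega$ run through the rational linear combinations of the coordinates of an embedding of $M$ into a Euclidean space. This family is countable, and at every $(v,s)$ the values $\omega'$ are dense in $\R$. Taking the supremum gives \eqref{eq:ray} with $d=n-2$.\qedhere
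\end{step}
\end{proof}

\section{Curvature-dimension condition from Ricci curvature bounds}\label{sc:main}

\subsection{Characterization of monotone plans}

No curvature bound is needed for the following result.

\begin{theorem}[Uniqueness and regularity]\label{th:plan}
Let $q\in(0,1]$, and let $\mu_0\in\Pac(M)$ and $\mu_1\in\Prob(M)$ be causally related. Then there is exactly one $q$-monotone plan from $\mu_0$ to $\mu_1$. It is optimal, regular, and induced by a map.
\end{theorem}

\begin{proof}
Existence and optimality follow from Propositions~\ref{pr:exist} and \ref{pr:comp}(i). Let $\bpi,\bpi'$ be $q$-monotone plans from $\mu_0$ to $\mu_1$ that are concentrated on a common $\sigma$-compact $c$-cyclically monotone set $\Gamma$. We show that they coincide, are regular, and are induced by a map. Taking $\bpi'=\bpi$ then gives the last two properties for every $q$-monotone plan, and uniqueness in general follows from Proposition~\ref{pr:comp}(ii).

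\setcounter{step}{0}
\begin{step}
Assume that $q=1$ or that $l=0$ on $\Gamma$. Then Theorem~\ref{th:needle} applies to $\Gamma$. For both plans, almost every geodesic starting outside $\TT$ is constant. A member of $\Gamma$ starting at $(v,s)\in\TT$ has the form $t\mapsto\gamma_v((1-t)s+ts')$ with $s\le s'\le\sup I_v$.

Disintegrate the part of $\bpi$ starting in $\TT$ with respect to $\qq$ into measures $\pi_v$ on pairs $(s,s')$. The first marginal of $\pi_v$ is $\rho_0\,h_v\,\d s$. Almost every geodesic ending on a ray starts on that ray. So the second marginal of $\pi_v$ is determined on $I_v$ by $\mu_1$, and its remaining mass sits at $\sup I_v$. Two pairs with $s_1<s_2$ and $s_1'>s_2'$ would produce a collision. Hence $\pi_v$ is the monotone coupling of its marginals, and it is induced by a nondecreasing map $\Psi_v$. The same description holds for $\bpi'$. Thus $\bpi=\bpi'$, and this plan is induced by a map.

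Put $s_t:=(1-t)s+t\Psi_v(s)$ and $a(t):=1-t+t\Psi_v'(s)$. The change of variables formula for monotone maps of the line shows, for $t<1$, that $\mu_t=\rho_t\,\meas$ and
\[
\rho_0(v,s)\,h_v(s)=\rho_t(v,s_t)\,h_v(s_t)\,a(t)\qquad\text{for $\mu_0$-a.e.\ }(v,s).
\]
If $\mu_1\ll\meas$, no mass arrives at $\sup I_v$ by Theorem~\ref{th:needle}. The second marginal of $\pi_v$ is then $\rho_1\,h_v\,\d s$, and the formula holds for $t=1$ too. Moreover, $\Psi_v'(s)=1$ a.e.\ on $\{\Psi_v(s)=s\}$, and $\rho_t=\rho_0$ outside $\TT$. So $\bpi$ is regular, with $h(t)=h_v(s_t)/h_v(s)$.
\end{step}

\begin{step}
Let $q<1$ and apply Proposition~\ref{pr:time} to $(\bpi+\bpi')/2$. We obtain a Borel set $X$ such that a.e.\ geodesic starting in $X$ is timelike and determined by its initial point, while a.e.\ geodesic starting outside $X$ has length zero. Thus $\bpi$ and $\bpi'$ agree over $X$. Their remaining parts then have the same marginals, and Step 1 applies to them. So $\bpi=\bpi'$, and this plan is induced by a map. By time reversal, $e_1$ is also injective on a set of full measure if $\mu_1\ll\meas$. Both parts of $\bpi$ are regular, hence so is $\bpi$ by Remark~\ref{rm:glue}.\qedhere
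\end{step}
\end{proof}

\subsection{Causal curvature-dimension condition}

Let $\mathfrak s_\kappa$ solve $\mathfrak s_\kappa''+\kappa\,\mathfrak s_\kappa=0$ with $\mathfrak s_\kappa(0)=0$ and $\mathfrak s_\kappa'(0)=1$. For $K\in\R$, finite $N$ and $t\in(0,1)$, put $\kappa:=K/(N-1)$ and
\[
\sigma^{(t)}(r):=\frac{\mathfrak s_\kappa(tr)}{\mathfrak s_\kappa(r)},\qquad
\tau^{(t)}(r):=t^{1/N}\,\sigma^{(t)}(r)^{(N-1)/N}\quad(N\ne0).
\]
Here $\sigma^{(t)}(r):=t$ if $Kr=0$, and $\sigma^{(t)}(r):=+\infty$ if $\kappa r^2\ge\pi^2$. (The value $N=1$ will occur only with $K=0$.) For $A,B>0$ define the distorted mean
\[
\MM^t_{K,N}(r;A,B):=\begin{cases}
\big(\tau^{(1-t)}(r)\,A^{1/N}+\tau^{(t)}(r)\,B^{1/N}\big)^N&N\ne0,+\infty,\\[2pt]
A^{1-t}B^t\,\e^{Kt(1-t)r^2/2}&N=+\infty,\\[2pt]
\min\big\{(1-t)A/\sigma^{(1-t)}(r),\ tB/\sigma^{(t)}(r)\big\}&N=0.
\end{cases}
\]
Along a plan with absolutely continuous endpoints we abbreviate
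\[
\MM^t_{K,N}(\gamma):=\MM^t_{K,N}\big(l(\gamma);\rho_0(\gamma(0))^{-1},\rho_1(\gamma(1))^{-1}\big).
\]
Let $U_N(r)$ be $-r^{1/N}$ for $1\le N<+\infty$, $r^{1/N}$ for $N<0$, and $-\log r$ for $N=+\infty$. These functions are convex and decreasing. The entropies of $\mu=\rho\,\meas\in\Pcac(M)$ are $S^N_\meas(\mu):=\int U_N(1/\rho)\,\d\mu$ for $N\ne0$, and $S^0_\meas(\mu):=\esssup\rho$.

\begin{definition}[Causal curvature-dimension condition]\label{df:CCD}
A plan is \emph{$(K,N)$-convex} if $\mu_t\in\Pcac(M)$ for all $t\in[0,1]$ and, for all $t\in(0,1)$,
\begin{align*}
S^N_\meas(\mu_t)&\le\int U_N\big(\MM^t_{K,N}(\gamma)\big)\,\d\bpi(\gamma)&&\text{if }N\ne0,\\
S^0_\meas(\mu_t)&\le\esssup_\gamma\,\MM^t_{K,0}(\gamma)^{-1}&&\text{if }N=0.
\end{align*}
The space $(M,L,\meas)$ satisfies $\CCD_q(K,N)$ if every causally related pair in $\Pcac(M)$ is joined by an optimal plan which is $(K,N')$-convex for all $N'\ge N$ of the same sign as $N$ (only $N'=0$ if $N=0$).
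\end{definition}

These are the inequalities of \cite[Definition 5.7]{BO}, where they are required for $q$-separated pairs only. Thus $\CCD_q(K,N)$ implies $\TCD_q(K,N)$ for $q<1$. We can now prove our main result.

\begin{theorem}[$\Ric_N\ge K$ implies $\CCD_q(K,N)$]\label{th:main}
Let $(M,L,\meas)$ be a globally hyperbolic weighted Finsler spacetime, $q\in(0,1]$, $K\in\R$, and $N\in(-\infty,0]\cup[n,+\infty]$. Let $\mu_0,\mu_1\in\Pac(M)$ be causally related, let $\bpi$ be their $q$-monotone plan, and let $t\in(0,1)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\Ric_N\ge K$ in timelike directions, then
\[
\rho_t(\gamma(t))^{-1}\ge\MM^t_{K,N}(\gamma)\qquad\text{for $\bpi$-a.e.\ }\gamma.
\]
In particular, $\CCD_q(K,N)$ holds.
\item If $\Ric_N\ge0$ in lightlike directions, then
\[
\rho_t(\gamma(t))^{-1}\ge\MM^t_{0,N-1}(\gamma)\qquad\text{for $\bpi$-a.e.\ $\gamma$ with }l(\gamma)=0.
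\]
In particular, $\bpi$ is $(0,N-1)$-convex whenever $\mu_0,\mu_1\in\Pcac(M)$ and $\ell_q(\mu_0,\mu_1)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The plan is regular by Theorem~\ref{th:plan}, and the means are homogeneous in $(A,B)$. So it suffices to bound $j_\gamma(t)$ from below by the respective mean of $j_\gamma(0)$ and $j_\gamma(1)$. For constant $\gamma$ equality holds. Otherwise write $j_\gamma=a\,h$ and $z:=\log h=\phi-\psi_\gamma$. Put $m:=d+N-n$, which is $N-1$ for timelike and $N-2$ for lightlike $\gamma$. If $N\ne n,+\infty$ and $d>0$, then
\[
\frac{(\phi')^2}d+\frac{(\psi_\gamma')^2}{N-n}-\frac{(z')^2}m=\frac{\big((N-n)\,\phi'+d\,\psi_\gamma'\big)^2}{d\,(N-n)\,m}\ge0.
\]
Hence \eqref{eq:ray} gives
\begin{equation}\label{eq:z}
z''+\frac{(z')^2}m\le-\Ric_N(\dot\gamma)\le-K\,l(\gamma)^2.
\end{equation}
This holds in the remaining cases too: it is immediate for $N=+\infty$, while $\phi'=0$ if $d=0$ and $\psi_\gamma'=0$ if $N=n$. For lightlike $\gamma$ we have used only the hypothesis of (ii).

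We claim that
\begin{equation}\label{eq:j}
j_\gamma(t)\ge\MM^t_{K_\gamma,m+1}\big(l(\gamma);j_\gamma(0),j_\gamma(1)\big),
\end{equation}
where $K_\gamma:=K$ for timelike and $K_\gamma:=0$ for lightlike $\gamma$. If $m=+\infty$, this follows from \eqref{eq:z} and the concavity of $\log a$. If $m=0$, then $h$ is constant and \eqref{eq:j} is the concavity of $a$. Otherwise, Sturm comparison for $h^{1/m}$ gives
\[
h(t)\ge(\beta_0+\beta_1)^m,\qquad\beta_0:=\sigma^{(1-t)}(l(\gamma))\,h(0)^{1/m},\quad\beta_1:=\sigma^{(t)}(l(\gamma))\,h(1)^{1/m},
\]
with $\kappa=K_\gamma/m$. For $m>0$ the coefficients are finite because $h>0$ on $[0,1]$. For $m<0$ we may assume them finite, since the mean vanishes otherwise. Also $a(t)\ge\alpha_0+\alpha_1$ with $\alpha_0:=(1-t)\,a(0)$ and $\alpha_1:=t\,a(1)$. H\"older's inequality for $m>0$, and its reverse form for $m<-1$, give
\[
(\alpha_0+\alpha_1)(\beta_0+\beta_1)^m\ge\big((\alpha_0\beta_0^m)^{1/(m+1)}+(\alpha_1\beta_1^m)^{1/(m+1)}\big)^{m+1}.
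\]
For $m=-1$ the left-hand side is at least $\min_i\alpha_i/\beta_i$. This proves \eqref{eq:j}.

We have obtained the pointwise bound in (ii), and the one in (i) for timelike $\gamma$. The hypothesis of (i) implies that of (ii). When $l(\gamma)=0$, the means $\MM^t_{0,N-1}$ and $\MM^t_{K,N}$ are power means with exponents $1/(N-1)\ge1/N$, where $1/N$ is read as $-\infty$ for $N=0$. So the bound in (i) holds for these $\gamma$ too. The integrated statements follow by applying $U_N$ or $U_{N-1}$, or by taking essential suprema, and by noting that $\Ric_{N'}\ge\Ric_N$ for $N'$ as in Definition~\ref{df:CCD}.
\end{proof}

\begin{remark}[The plan has to be selected]\label{rm:ex}
Take null coordinates $(\xi,s)$ on the Minkowski plane, both nondecreasing to the future. Let $\mu_0$ and $\mu_1$ be uniform on $[0,1]\times[0,1]$ and $[0,1]\times[2,3]$. Every causal coupling preserves $\xi$, so all of them are optimal and none is chronological. The monotone plan is a translation. The map $(\xi,s)\mapsto(\xi,3-s)$ is optimal as well, but its midpoint measure is singular. Mixing with a chronologically related pair in a spacelike separated region gives such an example with $\ell_q>0$.
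\end{remark}

\subsection{Causal Brunn--Minkowski inequality}

For compact sets $A_0,A_1\subset M$, let $Z_t(A_0,A_1)$ be the compact set of points $\gamma(t)$ with $\gamma\in\GG$, $\gamma(0)\in A_0$ and $\gamma(1)\in A_1$. The next result replaces the hypothesis $A_0\times A_1\subset\{l>0\}$ of \cite[Theorem 5.11]{BO} by a causal one.

\begin{corollary}[Brunn--Minkowski inequality]
Let $N\in(-\infty,0]\cup[n,+\infty]$ and $t\in(0,1)$. Let $A_0,A_1$ be compact sets of positive measure whose uniform distributions $\mu_0,\mu_1$ are causally related. If $\Ric_N\ge K$ in timelike directions, then
\[
\meas[Z_t(A_0,A_1)]\ge\inf\MM^t_{K,N}\big(l(x,y);\meas[A_0],\meas[A_1]\big),
\]
where the infimum runs over $x\in A_0$ and $y\in A_1$ with $x\le y$. If $\ell_q(\mu_0,\mu_1)=0$ and $\Ric_N\ge0$ in lightlike directions, the same holds with $\MM^t_{0,N-1}$.
\end{corollary}

\begin{proof}
Along the monotone plan, $\meas[Z_t(A_0,A_1)]\ge\meas[\{\rho_t>0\}]=\int\rho_t(\gamma(t))^{-1}\,\d\bpi$. Now apply Theorem~\ref{th:main}.
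\end{proof}

\section{Ricci curvature bounds from curvature-dimension condition}\label{sc:conv}

For $q<1$, part (i) below also follows from \cite[Theorem 6.1]{BO}. We give one argument that covers $q=1$ and lightlike directions as well.

\begin{theorem}[Converse implications]\label{th:conv}
Let $q\in(0,1]$, $K\in\R$, and $N\in(-\infty,0]\cup[n,+\infty]$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\CCD_q(K,N)$ holds, then $\Ric_N\ge K$ in timelike directions.
\item If every causally related pair in $\Pcac(M)$ with $\ell_q=0$ is joined by a $(0,N-1)$-convex plan, then $\Ric_N\ge0$ in lightlike directions.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), let $v\in\Omega_x$ with $F(v)=1$, and put $d:=n-1$ and $m:=N-1$. In case (ii), let $v\in\overline\Omega_x$ be lightlike, and put $d:=n-2$, $m:=N-2$ and $K:=0$. We have to show $\Ric_N(v)\ge K$. Fix $\lambda\in\R$.

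\setcounter{step}{0}
\begin{step}
Choose a $d$-dimensional subspace $W$ of $v^\perp:=\ker g_v(v,\cdot)$ on which $g_v$ is positive definite. Let $\Sigma$ be a hypersurface through $x$, transversal to $v$, with $W\subset T_x\Sigma$. The Legendre map $w\mapsto g_w(w,\cdot)$ is a local diffeomorphism near $v$. So the method of characteristics provides, near $x$, a smooth function $u$ and a geodesic vector field $V$ with
\[
\d u=g_V(V,\cdot),\qquad L(V)=L(v),\qquad V(x)=v,
\]
and with arbitrarily prescribed second derivatives of $u|_\Sigma$ at $x$.

Let $Aw:=D^V_wV$ be the Chern covariant derivative. The bilinear form $g_V(A\,\cdot,\cdot)$ has components $\partial_\alpha\partial_\beta u-\Gamma^\delta_{\alpha\beta}(V)\,\partial_\delta u$. It is symmetric, and we can arrange that it equals $\lambda g_v$ on $W$. As $Av=0$, the range of $A$ at $x$ lies in $v^\perp$, and $Aw-\lambda w\in\R v$ for $w\in W$. Hence $\trace A=d\lambda$ and $\trace A^2=d\lambda^2$ at $x$.

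Take a coordinate box $(\xi,s)$ centered at $x$ with $V=\partial_s$, and with $s=u(x)-u$ in case (i). Write $\meas=\e^{z(\xi,s)}\,\d\xi\,\d s$ and $z(s):=z(0,s)$. The coordinate fields are Jacobi fields along $\gamma=\gamma_v$ with $J'=AJ$. Therefore $z'=\trace A-\psi_\gamma'$ and $(\trace A)'+\trace A^2+\Ric(\dot\gamma)=0$, so
\begin{equation}\label{eq:jet}
z'(0)=d\lambda-\psi_\gamma'(0),\qquad z''(0)=-d\lambda^2-\Ric_\infty(v).
\end{equation}
\end{step}

\begin{step}
Fix $a_0,a_1>0$ and a small $\varepsilon>0$. For small $\delta>0$, let $B$ be the $\delta$-ball about $\xi=0$, and let $I_0,I_1$ be the intervals of lengths $\delta a_0,\delta a_1$ centered at $-\varepsilon,\varepsilon$. Let $\mu_i$ be the normalized Lebesgue measure on $B\times I_i$. We may assume that these sets lie in a causally convex neighborhood of $x$ inside the box.

Every optimal plan from $\mu_0$ to $\mu_1$ moves along integral curves of $V$. Indeed, \eqref{eq:CS} gives $-\d u(w)\ge F(V)F(w)$ for causal $w$, with equality only in the direction of $V$. In case (ii), $u$ depends only on $\xi$, so $\int u\,\d\mu_0=\int u\,\d\mu_1$. This proves the claim and shows that $\ell_q(\mu_0,\mu_1)=0$. In case (i), a causal geodesic from $(\xi,s)$ to $(\xi',s')$ has length at most $s'-s$, with equality only if it follows $V$. Since every joint law of $(s,s')$ is realized by a plan following $V$, the claim holds again.

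For the plan given by the hypothesis, $\mu_{1/2}$ is thus concentrated on $B\times\frac12(I_0+I_1)$. By Jensen's inequality (directly, if $m+1=0$), $(K,m+1)$-convexity implies that the $\meas$-measure of this set is at least $\essinf_\gamma\MM^{1/2}_{K,m+1}(\gamma)$. Dividing by $\delta|B|$ and letting $\delta\to0$, we obtain
\begin{equation}\label{eq:test}
\frac{a_0+a_1}2\,\e^{z(0)}\ge\MM^{1/2}_{K,m+1}\big(2\varepsilon;\,a_0\,\e^{z(-\varepsilon)},\,a_1\,\e^{z(\varepsilon)}\big).
\end{equation}
\end{step}

\begin{step}
If $m=0$, then $N=n=2$ and $d=0$. Since $a_0,a_1$ are arbitrary, \eqref{eq:test} gives $z(0)\ge z(\pm\varepsilon)$. So $\psi_\gamma'(0)=0$ and $\Ric_\infty(v)\ge0$ by \eqref{eq:jet}, as desired.

If $m$ is finite and nonzero, choose $a_0=\e^{z(-\varepsilon)/m}$ and $a_1=\e^{z(\varepsilon)/m}$. Then \eqref{eq:test} becomes
\begin{align*}
z(0)&\ge m\log\big(\sigma^{(1/2)}(2\varepsilon)\,(a_0+a_1)\big)\\
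&=z(0)+\frac{\varepsilon^2}2\Big(K+z''(0)+\frac{z'(0)^2}m\Big)+o(\varepsilon^2).
\end{align*}
For $m=+\infty$, the choice $a_0=a_1=1$ gives the same conclusion with $1/m=0$. By \eqref{eq:jet},
\[
\Ric_\infty(v)+d\lambda^2-\frac{(d\lambda-\psi_\gamma'(0))^2}m\ge K\qquad\text{for all }\lambda\in\R.
\]
This is $\Ric_N(v)\ge K$ if we take $\lambda=-\psi_\gamma'(0)/(N-n)$ for $N\ne n,+\infty$, and $\lambda=0$ for $N=+\infty$. For $N=n$ the left-hand side is affine in $\lambda$ with slope $2\psi_\gamma'(0)$. Hence $\psi_\gamma'(0)=0$ and $\Ric_n(v)\ge K$.\qedhere
\end{step}
\end{proof}

\begin{remark}[Sharpness of the gain in dimension]
Let $n\ge3$. Steps 1 to 3 also apply to lightlike $v$ when $0<m<n-2$, and the last displayed inequality then fails for large $\lambda$. So on no weighted Finsler spacetime can the parameter $N-1$ in Theorem~\ref{th:main}(ii) be replaced by a number in $(1,n-1)$.
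\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Ak} A.~Akdemir, Monge's transport problem in synthetic Lorentzian spacetimes. arXiv:2609.17592.

\bibitem{AP} L.~Ambrosio and A.~Pratelli, Existence and stability results in the $L^1$ theory of optimal transportation. Lecture Notes in Math.\ \textbf{1813}, Springer, 2003, 123--160.

\bibitem{AM} R.~Assouline and D.~Manini, $L^1$ localization for extended-real-valued Lagrangians and the electromagnetic Monge problem. arXiv:2611.37769.

\bibitem{BGMS} M.~Beiglb\"ock, M.~Goldstern, G.~Maresch and W.~Schachermayer, Optimal and better transport plans. J.\ Funct.\ Anal.\ \textbf{256} (2009), 1907--1927.

\bibitem{BeS} P.~Bernard and S.~Suhr, Lyapounov functions of closed cone fields: from Conley theory to time functions. Comm.\ Math.\ Phys.\ \textbf{359} (2018), 467--498.

\bibitem{BCar} S.~Bianchini and L.~Caravenna, On optimality of $c$-cyclically monotone transference plans. C.\ R.\ Math.\ Acad.\ Sci.\ Paris \textbf{348} (2010), 613--618.

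\bibitem{BCav} S.~Bianchini and F.~Cavalletti, The Monge problem for distance cost in geodesic spaces. Comm.\ Math.\ Phys.\ \textbf{318} (2013), 615--673.

\bibitem{Br} M.~Braun, R\'enyi's entropy on Lorentzian spaces. Timelike curvature-dimension conditions. J.\ Math.\ Pures Appl.\ \textbf{177} (2023), 46--128.

\bibitem{BM} M.~Braun and R.~J.~McCann, Causal convergence conditions through variable timelike Ricci curvature bounds. arXiv:2312.17158.

\bibitem{BO} M.~Braun and S.~Ohta, Optimal transport and timelike lower Ricci curvature bounds on Finsler spacetimes. Trans.\ Amer.\ Math.\ Soc.\ \textbf{377} (2024), 3529--3576. Statements are numbered as in the May 2023 version of arXiv:2305.04389.

\bibitem{BS} M.~Braun and M.~S\'alamo Candal, Comparison theory for Lipschitz spacetimes. arXiv:2603.24195.

\bibitem{CMM} F.~Cavalletti, D.~Manini and A.~Mondino, Optimal transport on null hypersurfaces and the null energy condition. arXiv:2408.08986.

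\bibitem{CM17} F.~Cavalletti and A.~Mondino, Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds. Invent.\ Math.\ \textbf{208} (2017), 803--849.

\bibitem{CM} F.~Cavalletti and A.~Mondino, Optimal transport in Lorentzian synthetic spaces, synthetic timelike Ricci curvature lower bounds and applications. Camb.\ J.\ Math.\ \textbf{12} (2024), 417--534.

\bibitem{KS} M.~Kell and S.~Suhr, On the existence of dual solutions for Lorentzian cost functions. Ann.\ Inst.\ H.\ Poincar\'e C \textbf{37} (2020), 343--372.

\bibitem{Ke} C.~Ketterer, Characterization of the null energy condition via displacement convexity of entropy. arXiv:2304.01853.

\bibitem{Kl} B.~Klartag, Needle decompositions in Riemannian geometry. Mem.\ Amer.\ Math.\ Soc.\ \textbf{249} (2017), no.~1180.

\bibitem{Mc} R.~J.~McCann, Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity. Camb.\ J.\ Math.\ \textbf{8} (2020), 609--681.

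\bibitem{Mc-null} R.~J.~McCann, A synthetic null energy condition. arXiv:2304.14341.

\bibitem{Me} A.~Metsch, Semiconvexity of (weak) Kantorovich potentials in the Lorentzian optimal transport problem. arXiv:2511.05227.

\bibitem{Min-cone} E.~Minguzzi, Light cones in Finsler spacetime. Comm.\ Math.\ Phys.\ \textbf{334} (2015), 1529--1551.

\bibitem{Min-spray} E.~Minguzzi, Convex neighborhoods for Lipschitz connections and sprays. Monatsh.\ Math.\ \textbf{177} (2015), 569--625.

\bibitem{Min-Ray} E.~Minguzzi, Raychaudhuri equation and singularity theorems in Finsler spacetimes. Classical Quantum Gravity \textbf{32} (2015), 185008.

\bibitem{Min-causal} E.~Minguzzi, Causality theory for closed cone structures with applications. Rev.\ Math.\ Phys.\ \textbf{31} (2019), 1930001.

\bibitem{MS} A.~Mondino and S.~Suhr, An optimal transport formulation of the Einstein equations of general relativity. J.\ Eur.\ Math.\ Soc.\ \textbf{25} (2023), 933--994.

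\bibitem{OS} A.~Ohanyan and M.~S\'alamo Candal, Timelike Ricci curvature lower bounds via optimal transport for Orlicz-type Lorentzian costs. arXiv:2604.22538.

\bibitem{ST} W.~Schachermayer and J.~Teichmann, Characterization of optimal transport plans for the Monge--Kantorovich problem. Proc.\ Amer.\ Math.\ Soc.\ \textbf{137} (2009), 519--529.

\bibitem{Su} S.~Suhr, Theory of optimal transport for Lorentzian cost functions. M\"unster J.\ Math.\ \textbf{11} (2018), 13--47.

\end{thebibliography}

\end{document}
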